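\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[letterpaper,textwidth=6.13in,textheight=8.48in,centering]{geometry}
\usepackage[expansion=false]{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\FMT}{\mathsf{FMT}}
\newcommand{\FES}{\mathsf{FES}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\mot}{\mathfrak m}
\DeclareMathOperator{\ad}{ad}
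\DeclareMathOperator{\lev}{lev}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=3pt}
\title{Dimension bounds and a spanning set for finite multiple \(T\)-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let \(w\) be a positive integer. We bound the dimension of the rational span of the finite multiple \(T\)-values of weight \(w\) by a coefficient of an explicit power series. For \(w\le13\) the bounds are \(1,0,1,2,3,3,6,9,15,17,32,44,76\), exactly the dimensions predicted by Zhao. They satisfy his recurrence in every odd weight and are \(O(1.52^w)\). The proof filters all finite Euler sums by the number of even gaps between the summation indices and bounds every step of this filtration. We also prove that every finite Euler sum is a rational combination of sums over \(p/2>m_1>\cdots>m_d>0\) whose exponents are \(1\) or \(2\), the last being \(1\). This gives a spanning set of the predicted Fibonacci size and proves the conjecture of Kaneko, Murakami and Yoshihara that their values of level two span all finite Euler sums.
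\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite \texorpdfstring{\(T\)}{T}-values and their span}
Kaneko and Tsumura \cite{KT} introduced multiple \(T\)-values by requiring the summation indices of a multiple zeta value to alternate in parity. The finite version is due to Zhao \cite{Zh1}. Let \(p\) be an odd prime and let \(s=(s_1,\ldots,s_d)\) be a tuple of positive integers, of depth \(d\ge1\) and weight \(s_1+\cdots+s_d\). For a parity pattern \(\varepsilon\in\{0,1\}^d\), put
\begin{equation}\label{eq:M}
 M_p(s;\varepsilon)=\sum_{\substack{p>n_1>\cdots>n_d>0\\ n_i\equiv\varepsilon_i\bmod2}}
 \frac1{n_1^{s_1}\cdots n_d^{s_d}}\quad\in\Fp .
\end{equation}
The finite multiple \(T\)-value is \(T_p(s)=2^dM_p(s;\varepsilon)\), where \(\varepsilon\) alternates and \(\varepsilon_d=1\). A subscript \(\A\) denotes the class of such a family of residues in the \(\Q\)-algebra \(\A=(\prod_p\Fp)/(\bigoplus_p\Fp)\). Let \(\FMT_w\) be the \(\Q\)-span of the \(T_\A(s)\) of weight \(w\), and let \(\FES_w\) be the span of all \(M_\A(s;\varepsilon)\) of weight \(w\). The latter is also the span of the finite Euler sums, in which signs \((\pm1)^{n_i}\) replace the parity conditions.

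Zhao conjectured that \(\dim\FES_w\) is the Fibonacci number \(F_w\), with \(F_1=F_2=1\) (see \cite{Zh2,Zh3}). For \(T\)-values his numerical computations \cite{Zh1} predict the much less regular dimensions
\begin{equation}\label{eq:zhao}
 1,\ 0,\ 1,\ 2,\ 3,\ 3,\ 6,\ 9,\ 15,\ 17,\ 32,\ 44,\ 76\qquad(1\le w\le13),
\end{equation}
in which each term of odd weight \(w\ge3\) is the sum of the two before it. He proved the corresponding upper bounds for \(w\le6\). Cheng and Zhao \cite{CZ} found further relations and stated a Kaneko--Zagier conjecture for these values. Srinivasa Raghava \cite{Ra} proved that duality holds modulo products for every index, and obtained sum formulas and evaluations in low weight. These relations do not account for \eqref{eq:zhao} in general.

For ordinary finite multiple zeta values, the predicted upper bound follows from a method announced by Akagi, Hirose and Yasuda, which rests on results of Jarossay \cite{Ja2} and Chatzistamatiou \cite{Cz}. See \cite{Se} for this history. Seki \cite{Se} recently proved that Zhao's conjectural basis spans those values. Applied directly at level two, the method of Akagi, Hirose and Yasuda gives only \(\dim\FMT_w\le F_w\). Theorem~\ref{thm:T} below gives a bound in every weight that agrees with all of \eqref{eq:zhao}. Theorem~\ref{thm:span} is a level-two counterpart of Seki's theorem.

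\subsection{The dimension bound}
Put \(v=v(t)=t/(1-t^2)\). There is a unique series \(S\in1+t\Q[[t]]\) with
\begin{equation}\label{eq:S}
 (1-v)S(t)^2+2tS(t)=(1+v)S(t^2),
\end{equation}
since the coefficient of \(t^n\) expresses \(2[t^n]S\) through earlier coefficients. It begins
\[
 S=1+t^3+t^5+t^6+2t^7+t^8+3t^9+3t^{10}+6t^{11}+5t^{12}+11t^{13}+\cdots .
\]
Define \(D_w\) by
\begin{equation}\label{eq:D}
 \sum_{w\ge0}D_wt^w=\frac{1+v}{1-v^2+t^2/S(t^2)} .
\end{equation}

\begin{theorem}\label{thm:T}
For every \(w\ge1\),
\[
 \dim_\Q\FMT_w\le D_w .
\]
The numbers \(D_1,\ldots,D_{13}\) are those in \eqref{eq:zhao}. Moreover \(D_{2k+1}=D_{2k}+D_{2k-1}\) for all \(k\ge1\), and \(D_w=O(1.52^w)\).
\end{theorem}

By comparison, \(F_w\) grows like \((1.618\ldots)^w\). The first bounds beyond \eqref{eq:zhao} are \(D_{14}=93\) and \(D_{15}=169\).

\subsection{Even gaps}
The \emph{gaps} of a chain in \eqref{eq:M} are the \(d+1\) integers
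\[
 p-n_1,\quad n_1-n_2,\quad\ldots,\quad n_{d-1}-n_d,\quad n_d .
\]
Their parities depend only on \(\varepsilon\). Let \(\FES_w^{\le j}\) be the span of the \(M_\A(s;\varepsilon)\) of weight \(w\) with at most \(j\) even gaps. A \(T\)-value of even depth has no even gap. A \(T\)-value of odd depth has exactly one, namely \(p-n_1\). Hence \(\FMT_w\subset\FES_w^{\le1}\). Put
\begin{equation}\label{eq:h}
 h(t)=\frac{t}{t+(1-v)S(t)}=t+t^5+t^7+4t^9+6t^{11}+16t^{13}+30t^{15}+\cdots .
\end{equation}

\begin{theorem}\label{thm:gaps}
For all \(w\ge1\) and \(j\ge0\),
\begin{equation}\label{eq:P}
 \dim_\Q\FES_w^{\le j}\le[t^w]P_j(t),\qquad P_j(t)=\frac{1-h(t)^{j+1}}{1-v(t)} .
\end{equation}
The series \(P_1\) equals \eqref{eq:D}. For each fixed \(j\) the bound is \(O(1.52^w)\).
\end{theorem}

Thus the bound \(D_w\) holds even if the single even gap is allowed in any position. As \(j\) grows, \([t^w]P_j\) increases to \([t^w](1-v)^{-1}=F_w\). The first values are as follows.
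\[
\begin{array}{c|ccccccccccccccc}
 w&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
 [t^w]P_0&0&0&1&1&1&2&3&5&5&10&13&23&26&49&61\\
 D_w&1&0&1&2&3&3&6&9&15&17&32&44&76&93&169\\
 F_w&1&1&2&3&5&8&13&21&34&55&89&144&233&377&610
\end{array}
\]
The row \([t^w]P_0\) bounds the span of the finite \(T\)-values of even depth. It coincides with the differences \(d^T_w-d^T_{w-2}\) in the numerical table of \cite{KT} for real \(T\)-values.

\subsection{A spanning set}
Kaneko, Murakami and Yoshihara \cite{KMY} studied the finite multiple zeta values of level two,
\[
 \zeta^{(2)}_p(s)=\sum_{p/2>m_1>\cdots>m_d>0}\frac1{m_1^{s_1}\cdots m_d^{s_d}}
 =2^{s_1+\cdots+s_d}M_p(s;0,\ldots,0).
\]
They conjectured that these values span all finite Euler sums.

\begin{theorem}\label{thm:span}
For every \(w\ge1\), the space \(\FES_w\) is spanned by the \(F_w\) values
\begin{equation}\label{eq:span}
 \zeta^{(2)}_\A(s_1,\ldots,s_{d-1},1),\qquad s_i\in\{1,2\},\quad s_1+\cdots+s_{d-1}=w-1 .
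\end{equation}
In particular the conjecture just stated holds, and every finite multiple \(T\)-value is a rational combination of the values \eqref{eq:span}.
\end{theorem}

For example, \(T_\A(3)=\frac13\zeta^{(2)}_\A(2,1)\). At \(p=7\) the two sums are \(T_7(3)=5\) and \(\zeta^{(2)}_7(2,1)=1\). The proof shows that the motivic counterparts of \eqref{eq:span} form a basis. The corresponding theorem for Hoffman's real multiple \(t\)-values is due to Charlton \cite{Ch}. We use his evaluation formula together with the level filtration and \(2\)-adic argument of Brown \cite{Br}.

All three theorems are upper bounds. We do not prove that \eqref{eq:span} is linearly independent in \(\A\). We also do not prove equality in Theorem~\ref{thm:T}, either in \(\A\) or motivically. The basis with odd exponents conjectured in \cite{KMY} is a different family and is not treated here.

Section~\ref{sec:galois} writes each sum \eqref{eq:M} as a coefficient of a motivic Galois automorphism, with one letter \(c\) for each even gap. Section~\ref{sec:dim} finds a free Lie subalgebra that raises the number of letters \(c\). A parity argument determines its Hilbert series, and this proves Theorems~\ref{thm:T} and~\ref{thm:gaps}. Section~\ref{sec:span} proves Theorem~\ref{thm:span}.

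\section{The Galois action and finite sums}\label{sec:galois}

\subsection{Words and derivations}
Let \(\mathbb A=\Q\langle a,b,c\rangle\), graded by the length of words, which we call weight. Write \(\langle x,W\rangle\) for the coefficient of a word \(W\) in \(x\). Put \(e_0=a\) and \(e_{\pm1}=(c\pm b)/2\). Let \(\ell_m=b\) for odd \(m\) and \(\ell_m=c\) for even \(m\). Consider the form
\begin{equation}\label{eq:Omega}
 \Omega=e_0\frac{dz}z+\sum_{\xi=\pm1}e_\xi\frac{dz}{z-\xi}
 =\Bigl(a-\sum_{m\ge1}\ell_mz^m\Bigr)\frac{dz}z
\end{equation}
on \(X=\mathbb P^1\smallsetminus\{0,\pm1,\infty\}\). The maps \(z\mapsto-z\) and \(z\mapsto1/z\) induce the involutions
\[
 \rho(a,b,c)=(a,-b,c),\qquad \iota(a,b,c)=(-a-c,b,c)
\]
of \(\mathbb A\).

Let \(U\) be the unipotent radical of the Galois group of mixed Tate motives over \(\Z[1/2]\), for the de Rham fibre functor. Let \(\fu\) be its graded Lie algebra. The completion of \(\mathbb A\) is the completed group algebra of the de Rham fundamental group of \(X\) at the standard tangent vector at \(0\), so \(U\) acts on it. We use the following known facts.

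\begin{enumerate}
\item The Lie algebra \(\fu\) is free on one generator \(\sigma_k\) of each odd weight \(k\ge1\). An element \(y\) of weight \(w\) acts by a derivation \(\partial_y\) with
\[
 \partial_ye_0=0,\qquad \partial_ye_1=[e_1,\varphi_y],\qquad
 \partial_ye_{-1}=[e_{-1},\rho\varphi_y],
\]
where \(\varphi_y\) is a Lie polynomial of weight \(w\). The coefficient \(\langle\varphi_y,W\rangle\) is the value of \(y\) on the motivic iterated integral from \(0\) to \(1\) that \eqref{eq:Omega} attaches to \(W\). This evaluation vanishes on products. One may normalize \(\varphi_{\sigma_1}=e_{-1}\), and \(\sigma_k\) is nonzero on \(\zeta^\mot(k)\) for \(k\ge3\). See \cite[\S\S2 and 5]{DG} and \cite{De2}.

\item For every \(y\in\fu\) the derivation \(\iota\partial_y\iota-\partial_y\) is inner. This is functoriality of the motivic fundamental groupoid \cite[\S\S4--5]{DG}. Indeed, \(z\mapsto1/z\) is a Galois-equivariant isomorphism from the group at \(0\) to the group at \(\infty\). The actions on these two groups differ by conjugation by the image of the canonical de Rham path.

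\item For each odd prime \(p\) there is an element \(u_p\in U(\Q_p)\) with the following property. Put \(E_\xi=u_p(e_\xi)\). There is a series \(G\) in \(a,b,c\), with coefficients in \(\Q_p\otimes_{\Z_p}\Z_p[[z]]\) and with \(G|_{z=0}=1\), such that
\begin{equation}\label{eq:frob}
 dG=\Omega G-G\Theta,\qquad
 \Theta=e_0\frac{dz}z+\sum_{\xi=\pm1}E_\xi\frac{z^{p-1}dz}{z^p-\xi}.
\end{equation}
This is the differential equation of the crystalline Frobenius for the lift \(z\mapsto z^p\); see \cite[\S19.6]{De1} and, for roots of unity, \cite{Un,Ja1}. The coefficients of \(G\) are rigid analytic outside the residue discs of \(\pm1\), hence are bounded power series. That Frobenius comes from a point of the motivic Galois group is \cite[\S5.28]{DG} and \cite{Ya}. We have replaced each letter \(e\) by \(e/p\) in the usual equation. This conjugates the Galois element by the grading and keeps it in \(U(\Q_p)\).
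\end{enumerate}

Write \(\varphi_y=\varphi^++\varphi^-\), where the words in \(\varphi^+\) have an even number of letters \(b\) and those in \(\varphi^-\) an odd number. Then (i) becomes
\begin{equation}\label{eq:der}
 \partial_ya=0,\qquad \partial_yb=[b,\varphi^+]+[c,\varphi^-],\qquad
 \partial_yc=[c,\varphi^+]+[b,\varphi^-].
\end{equation}
We abbreviate \(\partial_{\sigma_k}\) to \(\partial_k\). In particular
\begin{equation}\label{eq:der1}
 \partial_1a=0,\qquad \partial_1b=[b,c],\qquad \partial_1c=0 .
\end{equation}

\subsection{Integrality of Frobenius}
The next lemma is an integrality statement of the kind proved by Chatzistamatiou \cite{Cz}. We include a direct proof of the form needed here.

\begin{lemma}\label{lem:int}
In weights at most \(p-1\), the coefficients of \(E_{\pm1}\) lie in \(\Z_p\) and those of \(G\) lie in \(\Z_p[[z]]\).
\end{lemma}
\begin{proof}
Work modulo words of weight at least \(p\). Equation \eqref{eq:frob} has at most one solution \((G,E_{\pm1})\) in which \(G\) is bounded, \(G|_{z=0}=1\), the weight-zero part of \(G\) is \(1\), and the \(E_\xi\) have no constant term. To see this, take the lowest weight in which two solutions differ. There the difference of the two series \(G\) is \(-p^{-1}\sum_\xi r_\xi\log(1-\xi z^p)\), where \(r_\xi\) is the difference of the two \(E_\xi\). The coefficients of \(z^{p^n}\) and \(z^{2p^n}\) are bounded only if \(r_1=r_{-1}=0\). It therefore suffices to construct an integral solution.

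Let \(\mathcal R\subset\Z_p[[z]]\) be the \(p\)-adic completion of \(\Z_p[(z-1)^{-1},(z+1)^{-1}]\). Put \(\mathcal O_\xi=\Z_p[[z-\xi]]\), and let \(\mathcal E_\xi\) be the \(p\)-adic completion of \(\mathcal O_\xi[(z-\xi)^{-1}]\). By partial fractions, the map \(\mathcal R\to\bigoplus_\xi\mathcal E_\xi/\mathcal O_\xi\) is onto and has kernel \(\Z_p\). Consider the Frobenius lifts \(\phi=z^p\) and \(\phi_\xi=\xi+(z-\xi)^p\).

Take any integral \(E_{\pm1}\) without constant term, and put \(\omega=e_0/z+\sum_\xi E_\xi/(z-\xi)\). Then \(\Theta=p^{-1}\omega(\phi)\,d\phi\) has coefficients in \(\mathcal R\,dz/z\). The form \(\Theta_\xi=p^{-1}\omega(\phi_\xi)\,d\phi_\xi\) has coefficients in \(\mathcal O_\xi\,dz/(z-\xi)\). Define
\[
 A_0=1,\qquad A_{m+1}=A_m'+p^{-1}A_m\omega,\qquad
 C_\xi=\sum_{m\ge0}\frac{(\phi_\xi-\phi)^m}{m!}A_m(\phi).
\]
The weight-\(j\) part of \(A_m\) has denominator at most \(p^{\min(j,m)}\), and \(p\) divides \(\phi_\xi-\phi\). Also \(m!\) is a unit for \(m<p\), while \(m-\operatorname{ord}_p(m!)\ge p-1\) for \(m\ge p\). Hence the series converges and has coefficients in \(\mathcal E_\xi\). It is the Taylor expansion of \(Y(\phi_\xi)Y(\phi)^{-1}\) for \(Y'=p^{-1}\omega Y\), so
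\[
 dC_\xi=\Theta_\xi C_\xi-C_\xi\Theta .
\]
For a series \(G\) with coefficients in \(\mathcal R\), put \(\Lambda_\xi=GC_\xi^{-1}\). The error in \eqref{eq:frob} is then
\begin{equation}\label{eq:err}
 \eta=dG-\Omega G+G\Theta=(d\Lambda_\xi-\Omega\Lambda_\xi+\Lambda_\xi\Theta_\xi)C_\xi .
\end{equation}

Start with \(G=1\) and \(E_\xi=0\). Suppose that, in weights below \(j\), we have \(\eta=0\) and each \(\Lambda_\xi\) has coefficients in \(\mathcal O_\xi\). Add to \(G\) a term of weight \(j\), with coefficients in \(\mathcal R\) vanishing at \(0\), so that both \(\Lambda_\xi\) have coefficients in \(\mathcal O_\xi\) in weight \(j\) as well. By \eqref{eq:err}, the weight-\(j\) part of \(\eta\) now has at most simple poles at \(\pm1\). It lies in \(\mathcal R\,dz/z\), and its residue at \(0\) vanishes because \(G|_{z=0}=1\). Thus it equals \(\sum_\xi r_\xi\,dz/(z-\xi)\) with integral \(r_\xi\) of weight \(j\).

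Replace \(E_\xi\) by \(E_\xi-r_\xi\), and add to \(G\) the term
\[
 \sum_\xi r_\xi\,\frac1p\log\frac{z^p-\xi}{(z-\xi)^p}.
\]
Its coefficients lie in \(\mathcal R\) and vanish at \(0\). This removes the weight-\(j\) part of \(\eta\). In weight \(j\), the series \(C_{\xi'}\) changes by \(-p^{-1}\sum_\xi r_\xi\log((\phi_{\xi'}-\xi)/(\phi-\xi))\). Hence \(\Lambda_{\xi'}\) changes by
\[
 \sum_\xi r_\xi\,\frac1p\log\frac{\phi_{\xi'}-\xi}{(z-\xi)^p}.
\]
The fraction is \(1\) for \(\xi=\xi'\) and lies in \(1+p\mathcal O_{\xi'}\) for \(\xi=-\xi'\). So \(\Lambda_{\xi'}\) keeps its coefficients in \(\mathcal O_{\xi'}\), and the induction continues.
\end{proof}

\subsection{Finite sums as coefficients}
To an index \(s\) of weight \(w\) and a pattern \(\varepsilon\), attach the word
\begin{equation}\label{eq:word}
 W(s;\varepsilon)=x_0\,a^{s_1-1}x_1\,a^{s_2-1}x_2\cdots a^{s_d-1}x_d
\end{equation}
of weight \(w+1\). Here \(x_0,\ldots,x_d\) record the gaps in order, with \(b\) for an odd gap and \(c\) for an even gap. The following congruence is the reduction modulo \(p\) of the formula conjectured by Akagi, Hirose and Yasuda and proved by Jarossay \cite{Ja2}.

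\begin{proposition}\label{prop:coef}
If \(p\ge w+2\), then \(\langle u_p(b),W(s;\varepsilon)\rangle\) lies in \(\Z_p\) and reduces to \((-1)^dM_p(s;\varepsilon)\).
\end{proposition}
\begin{proof}
Write \(G=\sum_nG_nz^n\). By \eqref{eq:Omega} and \eqref{eq:frob}, modulo words ending in \(a\),
\[
 (n-a)G_n=-\sum_{0\le m<n}\ell_{n-m}G_m\quad(0<n<p),\qquad
 u_p(b)=(p-a)G_p+\sum_{0\le m<p}\ell_{p-m}G_m .
\]
The word \eqref{eq:word} does not begin with \(a\), so \(aG_p\) does not contribute to its coefficient. By Lemma~\ref{lem:int}, the contribution of \(pG_p\) is divisible by \(p\). Iterating the first equation with \((n-a)^{-1}=\sum_{k\ge1}a^{k-1}n^{-k}\) gives the sum \eqref{eq:M}, with one minus sign for each summation index.
\end{proof}

Let \(\cU\) be the enveloping algebra of \(\fu\). It is the free associative algebra on the \(\sigma_k\), with Hilbert series \(1/(1-v)\). For a word \(W\) of weight \(w+1\), define a linear form on \(\cU_w\) by
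\[
 m_W(x)=\langle x\cdot b,W\rangle .
\]

\begin{corollary}\label{cor:transfer}
Every \(\Q\)-linear relation among the forms \(m_{W(s;\varepsilon)}\) on \(\cU_w\) holds among the elements \((-1)^dM_\A(s;\varepsilon)\).
\end{corollary}
\begin{proof}
Evaluate the relation at the weight-\(w\) component of \(u_p\) in the completion of \(\cU\otimes\Q_p\). Proposition~\ref{prop:coef} gives the relation in \(\Fp\) for every \(p\ge w+2\) that divides none of its denominators.
\end{proof}

\section{The dimension bound}\label{sec:dim}

\subsection{Derivations that create even gaps}
Let \(J\) be the two-sided ideal of \(\mathbb A\) generated by \(c\). Then \(J^n\) is spanned by the words with at least \(n\) letters \(c\).

\begin{lemma}\label{lem:even}
If \(y\in\fu\) has even weight, then \(\partial_yJ^n\subset J^n\) for all \(n\ge0\).
\end{lemma}
\begin{proof}
Let \(\theta\) be the composite of \(\rho\), \(\iota\), and the automorphism that negates all three letters. It is the involution
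\[
 \theta(a,b,c)=(a+c,\,b,\,-c),
\]
and it induces the identity on \(\mathbb A/J\). By \eqref{eq:der}, \(\partial_y\) commutes with \(\rho\). It commutes with negation because \(y\) has even weight. Fact (ii) therefore gives \(\theta\partial_y\theta=\partial_y+\ad(x)\) for some \(x\). Applying this to \(c\) yields
\[
 -\theta(\partial_yc)=\partial_yc+[x,c].
\]
Modulo \(J\) this says \(2\partial_yc=0\). Hence \(\partial_yc\in J\), and the Leibniz rule finishes the proof.
\end{proof}

Let \(\fp\) be the Lie subalgebra of \(\fu\) generated by \(\sigma_1\) and all elements of even weight. Let \(\fh\) be the ideal of \(\fp\) generated by \(\sigma_1\).

\begin{proposition}\label{prop:raise}
If \(y\in\fh\), then \(\partial_yJ^n\subset J^{n+1}\) for all \(n\ge0\).
\end{proposition}
\begin{proof}
For \(y=\sigma_1\) this follows from \eqref{eq:der1}. Together with Lemma~\ref{lem:even}, it shows that \(\fp\) preserves each \(J^n\). The elements of \(\fp\) that send each \(J^n\) into \(J^{n+1}\) form an ideal of \(\fp\), and this ideal contains \(\sigma_1\).
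\end{proof}

\subsection{The Hilbert series}
We use three standard facts on Lie algebras \cite{Re}. A graded subalgebra of a positively graded free Lie algebra is free, on any homogeneous lift of a basis of its abelianization. In a free Lie algebra, the ideal generated by one free generator \(\sigma\) is free on the elements \(\ad(y_1)\cdots\ad(y_m)\sigma\), where \(m\ge0\) and the \(y_i\) run over the other generators. Finally, an enveloping algebra is a free module over the enveloping algebra of any subalgebra, with a Poincar\'e--Birkhoff--Witt basis.

\begin{proposition}\label{prop:series}
The Lie algebra \(\fh\) is free, and its generators are counted by the series \(h(t)\) in \eqref{eq:h}. The series \(S\) has nonnegative coefficients. There is an even series \(q\) with nonnegative coefficients and \(q(0)=0\) such that, with \(\Delta=1-q\),
\begin{equation}\label{eq:Delta}
 (1-v)S(t)=\Delta-t,\qquad (1-v^2)S(t^2)=\Delta^2-t^2,\qquad h=t/\Delta .
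\end{equation}
\end{proposition}
\begin{proof}
The abelianization of \(\fp\) is spanned by \(\sigma_1\) and elements of even weight. Thus \(\fp\) is free on \(\sigma_1\) and a set of elements of even weight. Let \(q\) count the latter. Then \(\fh\) is free, with generators counted by \(t/(1-q)\).

Since \(\fp\) contains every element of even weight, \(\fu/\fp\) is concentrated in odd weights. Put
\[
 \widetilde S(t)=\prod_{n\ {\rm odd}}(1-t^n)^{-\dim(\fu/\fp)_n}.
\]
All the exponents \(n\) are odd, so
\begin{equation}\label{eq:square}
 \widetilde S(t)\widetilde S(-t)=\widetilde S(t^2).
\end{equation}
The Poincar\'e--Birkhoff--Witt theorem gives \(1/(1-v)=\widetilde S/(1-t-q)\). Since \(v\) is odd and \(q\) is even, this identity at \(t\) and at \(-t\) reads
\[
 (1-v)\widetilde S(t)=\Delta-t,\qquad (1+v)\widetilde S(-t)=\Delta+t .
\]
Subtract the first equation from the second, multiply by \(\widetilde S(t)\), and use \eqref{eq:square}. The result is \eqref{eq:S} for \(\widetilde S\), so \(\widetilde S=S\). Multiplying the two equations gives the middle identity in \eqref{eq:Delta}. The first equation gives \(t/\Delta=h\).
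\end{proof}

\subsection{Proof of Theorems~\ref{thm:T} and~\ref{thm:gaps}}
Let \(I\) be the augmentation ideal of the enveloping algebra of \(\fh\). The right ideal \(I^{j+1}\cU\) is spanned by the products \(y_0\cdots y_jx\) with \(y_i\in\fh\) and \(x\in\cU\). Proposition~\ref{prop:raise} gives
\[
 (y_0\cdots y_jx)\cdot b=\partial_{y_0}\cdots\partial_{y_j}(x\cdot b)\in J^{j+1}.
\]
If \(\varepsilon\) has at most \(j\) even gaps, then \(W(s;\varepsilon)\) has at most \(j\) letters \(c\). The form \(m_{W(s;\varepsilon)}\) therefore vanishes on \(I^{j+1}\cU\). By Corollary~\ref{cor:transfer},
\[
 \dim\FES_w^{\le j}\le\dim(\cU/I^{j+1}\cU)_w .
\]
The enveloping algebra of \(\fh\) is free associative, with series \(1/(1-h)\). Its quotient by \(I^{j+1}\) has series \(1+h+\cdots+h^j\). As a left module over it, \(\cU\) is free with a homogeneous basis counted by \((1-h)/(1-v)\). The product of the last two series is \(P_j\). This proves \eqref{eq:P}, and shows that \(P_j\) has nonnegative coefficients.

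For \(j=1\), the identities \eqref{eq:Delta} give
\[
 P_1=\frac{\Delta^2-t^2}{(1-v)\Delta^2}
 =\frac{(1+v)S(t^2)}{t^2+(1-v^2)S(t^2)},
\]
which is \eqref{eq:D}. Since \(\FMT_w\subset\FES_w^{\le1}\), we obtain \(\dim\FMT_w\le D_w\). We may write \(P_1(t)=(1+v)Q(t^2)\), where
\begin{equation}\label{eq:Q}
 \frac1{Q(x)}=1-\frac{x}{(1-x)^2}+\frac{x}{S(x)}
 =1-2x^2-3x^3-5x^4-5x^5-7x^6-7x^7-\cdots .
\end{equation}
Hence \(Q=1+2x^2+3x^3+9x^4+17x^5+44x^6+93x^7+\cdots\). The even part of \(P_1\) is \(Q(t^2)\) and its odd part is \(vQ(t^2)\). Thus \(D_{2k}=[x^k]Q\) and \(D_{2k+1}=D_0+D_2+\cdots+D_{2k}\). This gives the recurrence and the values \eqref{eq:zhao}.

It remains to estimate the growth. The coefficients of \(S\) and \(q\) are nonnegative and at most those of \(1/(1-v)\). Both series therefore converge for \(|x|<0.618\). On \([0,0.433]\), the first identity in \eqref{eq:Delta} gives \(1\le S(x)\le(1-x)/(1-v(x))\). Substitution in \eqref{eq:Q} yields
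\[
 \frac1{Q(x)}\ge1-\frac{x^2(2+x)}{(1-x)^2(1+x)} .
\]
The fraction on the right is increasing. At \(x=0.433\) its numerator is less than \(0.457\) and its denominator exceeds \(0.460\). So \(Q\) is analytic along \([0,0.433]\). Its coefficients are nonnegative, and Pringsheim's theorem shows that its radius of convergence exceeds \(0.433\). Since \(0.433^{-1/2}<1.52\), we get \(D_w=O(1.52^w)\).

Finally, \(P_1=P_0(1+h)\) dominates both \(P_0\) and \(h\) coefficient by coefficient. Each \(P_j=P_0(1+h+\cdots+h^j)\) thus converges wherever \(P_1\) does, which gives the same estimate for every fixed \(j\).\qed

\section{The spanning set}\label{sec:span}

\subsection{Cuts of a word}
The sum \(\zeta^{(2)}_p(s)\) corresponds to the word \(b\,a^{s_1-1}c\cdots a^{s_d-1}c\). We first describe the action of \(\fu\) on coefficients of words whose only letter \(b\) is the first.

\begin{lemma}\label{lem:cut}
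Let \(y\in\fu\), let \(x\in\mathbb A\), and let \(W\) be a word in \(a,c\). Then
\begin{equation}\label{eq:cut}
 \begin{aligned}
 \langle\partial_yx,bW\rangle
 ={}&\sum_{W=W_1NW_2}(\delta_1-\delta_2)\langle\varphi_y,N\rangle\langle x,bW_1W_2\rangle\\
 &-\sum_{W=LcW'}\langle\varphi_y,bL\rangle\langle x,bW'\rangle .
 \end{aligned}
\end{equation}
Here \(\delta_1=1\) if \(bW_1\) does not end in \(a\), and \(\delta_2=1\) if \(W_2\) begins with \(c\). Otherwise these numbers are zero.
\end{lemma}
\begin{proof}
We may assume that \(x\) is a word. Apply \eqref{eq:der} to one of its letters. The term \([b,\varphi^-]\) produces at least two letters \(b\). The terms \(\varphi^+b\) and \(c\varphi^-\) produce a letter \(b\) that is not first. None of these contributes. The terms \(b\varphi^+\) and \(c\varphi^+\) give the part of the first sum containing \(\delta_1\). The term \(-\varphi^+c\) gives the part containing \(\delta_2\). The term \(-\varphi^-c\) contributes only when it replaces the first letter, and it gives the second sum.
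\end{proof}

Let \(\cW\) be the set of concatenations of the blocks \(c\) and \(ac\), including the empty word. Equivalently, these are the words in \(a,c\) that contain no \(aa\) and do not end in \(a\). For any word in \(a,c\), define its \emph{level} \(\lev\) as the number of letters \(c\) minus the number of letters \(a\). On \(\cW\) the level counts the blocks \(c\). It is nonnegative and has the parity of the weight. The words of level one in \(\cW\) are
\[
 N_{i,j}=(ac)^i\,c\,(ac)^j\qquad(i,j\ge0).
\]

\begin{lemma}\label{lem:level}
Take \(y=\sigma_k\) and \(W\in\cW\) in \eqref{eq:cut}. In each nonzero term the remaining word \(W_1W_2\) or \(W'\) lies in \(\cW\) and has level less than \(\lev W\). If the level drops by exactly one, then \(Lc\) is some \(N_{i,j}\), or \(N\) is some \(N_{i,j}\) or its reversal.
\end{lemma}
\begin{proof}
In the second sum, both \(Lc\) and \(W'\) lie in \(\cW\). In the first sum we have \(\delta_1\ne\delta_2\). If \(\delta_1=1\), then \(W_1\in\cW\) and \(W_2\) is empty or begins with \(a\). Hence \(N\) ends in \(c\), and \(N\) and \(W_1W_2\) lie in \(\cW\). If \(\delta_2=1\), then \(W_1\) ends in \(a\) and \(W_2\) begins with \(c\). Hence \(W_1W_2\in\cW\), and \(N\) begins with \(c\), so its reversal lies in \(\cW\). In all cases the deleted word has nonnegative level and odd weight \(k\). Its level is therefore at least one.
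\end{proof}

\subsection{The coefficients modulo two}
Let \(k=2r+1\ge3\). For a motivic Euler sum \(Z\) of weight \(k\), put \([Z]=\sigma_k(Z)/\sigma_k(\zeta^\mot(k))\). Let \(t(s)\) be Hoffman's sum of \(n_1^{-s_1}\cdots n_d^{-s_d}\) over odd \(n_1>\cdots>n_d>0\), regularized if \(s_1=1\). Write \(\{2\}^i\) for \(i\) copies of \(2\). We need two known evaluations. For \(i+j=r\),
\begin{align}
 [\zeta^\mot(\{2\}^i,1,\{2\}^j)]
 &=2(-1)^r\left(\binom{2r}{2i}-(1-2^{-2r})\binom{2r}{2j+1}\right)
 &&(i\ge1,\ j\ge0),\label{eq:zagier}\\
 [t^\mot(\{2\}^j,1,\{2\}^i)]
 &=(-1)^r2^{-4r}(2^{2r+1}-1)\binom{2r}{2i}
 &&(i,j\ge0).\label{eq:charlton}
\end{align}
Equation \eqref{eq:zagier} is the dual of Zagier's formula \cite{Za}, in the motivic form of \cite[Theorem~4.3]{Br}, taken modulo products. Equation \eqref{eq:charlton} is the motivic evaluation of Charlton \cite{Ch}, taken modulo products. We have used \(\sum_n(-1)^nn^{-k}=-(1-2^{1-k})\zeta(k)\) to simplify it. For \(r=1\) the two values are \(1\) and \(-7/16\).

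From now on normalize \(\sigma_k(\zeta^\mot(k))=2^{4r}\), and write \(\varphi_k=\varphi_{\sigma_k}\).

\begin{lemma}\label{lem:mod2}
Let \(i+j=r\ge1\), and write \(N_{i,j}=Lc\). The coefficients in \(\varphi_k\) of \(N_{i,j}\) and of its reversal are even integers. The coefficient of \(bL\) is an integer congruent to \(\binom{2r}{2i}\) modulo \(2\).
\end{lemma}
\begin{proof}
A Lie polynomial of odd weight has the same coefficient on a word and on its reversal. By \eqref{eq:Omega}, the iterated integral of \(a^{s_1-1}c\cdots a^{s_d-1}c\) is \((-1)^d\) times the sum over even indices. For \(s_1\ge2\) it equals \((-1)^d2^{-k}\zeta(s)\). This also holds motivically, by functoriality for \(z\mapsto z^2\). For \(i\ge1\), equation \eqref{eq:zagier} therefore gives
\[
 \pm\langle\varphi_k,N_{i,j}\rangle=2^{2r}\binom{2r}{2i}-(2^{2r}-1)\binom{2r}{2j+1}.
\]
This is even, since \(2r\) is even and \(2j+1\) is odd. The shuffle product of \(c\) and \((ac)^r\) is \(N_{0,r}+2\sum_{i\ge1}N_{i,r-i}\), and a Lie polynomial vanishes on it. So \(\langle\varphi_k,N_{0,r}\rangle\) is even too.

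The iterated integral of \(a^{s_1-1}c\cdots c\,a^{s_d-1}b\) is \((-1)^dt(s)\). The reversal of \(bL\) is this word for \(s=(\{2\}^j,1,\{2\}^i)\). Equation \eqref{eq:charlton} gives \(\langle\varphi_k,bL\rangle=\pm(2^{2r+1}-1)\binom{2r}{2i}\).
\end{proof}

For \(k=1\) we use \eqref{eq:der1} directly. It gives \(\langle\partial_1x,bW\rangle=\langle x,bW'\rangle\) if \(W=cW'\), and zero if \(W\) does not begin with \(c\). Thus the following holds for every odd \(k=2r+1\ge1\). The cuts that lower the level by one have integer coefficients. Modulo \(2\), the only such cuts that survive remove a prefix \(N_{i,j}\) with \(i+j=r\), and they have coefficient \(\binom{2r}{2i}\).

\subsection{Proof of Theorem~\ref{thm:span}}
The values \eqref{eq:span} correspond to the words \(bW_{\mathbf i}\), where
\[
 W_{\mathbf i}=(ac)^{i_1}c\,(ac)^{i_2}c\cdots(ac)^{i_l}c,\qquad
 \sum_{n=1}^l(2i_n+1)=w .
\]
The word \(W_{\mathbf i}\) has level \(l\). The monomials \(\sigma_{\mathbf r}=\sigma_{2r_1+1}\cdots\sigma_{2r_m+1}\) of weight \(w\) form a basis of \(\cU_w\). Both families are indexed by the \(F_w\) compositions of \(w\) into odd parts. Consider the square matrix with entries
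\begin{equation}\label{eq:matrix}
 m_{bW_{\mathbf i}}(\sigma_{\mathbf r})
 =\langle\partial_{2r_1+1}\cdots\partial_{2r_m+1}b,\ bW_{\mathbf i}\rangle .
\end{equation}

Expand an entry by applying Lemma~\ref{lem:cut} to each derivation in turn, starting on the left. By Lemma~\ref{lem:level}, every step stays in \(\cW\) and lowers the level. The entry is therefore zero when \(l<m\). So the matrix is block triangular, with square diagonal blocks given by \(l=m\).

In a diagonal block, each step of a nonzero term lowers the level by exactly one. By Lemma~\ref{lem:mod2} and the paragraph after it, the entries are integers, and only removals of prefixes count modulo \(2\). If the entry \eqref{eq:matrix} is odd, then \(W_{\mathbf i}\) is a concatenation of words of level one in \(\cW\), with weights \(2r_1+1,\ldots,2r_l+1\). The first \(n\) of these words contain the first \(n\) blocks \(c\) of \(W_{\mathbf i}\), together with all blocks \(ac\) that precede them. Hence
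\[
 r_1+\cdots+r_n\ge i_1+\cdots+i_n\qquad(1\le n\le l).
\]
These inequalities define a partial order on the compositions. For \(\mathbf r=\mathbf i\) the prefixes are \(N_{i_1,0},\ldots,N_{i_l,0}\), and the entry is congruent to \(\prod_n\binom{2i_n}{2i_n}=1\). Each diagonal block is thus unitriangular modulo \(2\), so it has odd determinant.

It follows that the forms \(m_{bW_{\mathbf i}}\) are a basis of the dual of \(\cU_w\). Every form \(m_{W(s;\varepsilon)}\) of weight \(w\) is a rational combination of them. Corollary~\ref{cor:transfer} carries these expansions to \(\A\), and Theorem~\ref{thm:span} follows.\qed

\begin{remark}
By Corollary~\ref{cor:transfer} and its proof, each of these expansions holds in \(\Fp\) for every prime \(p\ge w+2\) that divides none of its denominators. The same is true of the relations behind Theorems~\ref{thm:T} and~\ref{thm:gaps}. Equality in Theorem~\ref{thm:T} at the motivic level would mean that the forms attached to the \(T\)-values span the whole dual of \((\cU/I^2\cU)_w\). The agreement with \eqref{eq:zhao} supports this through weight \(13\), but we have no proof.
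\end{remark}

\end{document}
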